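\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\mcc}{\mu_{\rm cc}}
\newcommand{\msat}{\mu_{\rm sat}}
\newcommand{\dmu}{\delta\mu}
\newcommand{\one}{\mathbf{1}}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact amplitudes and order of condensation and evaporation in deep capillary grooves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the position of the meniscus in a deep capillary groove directly from mean-field density functional theory (DFT). We make no sharp-kink approximation and allow both the wall-fluid and the fluid-fluid forces to be long-ranged. For local and fundamental measure functionals, a meniscus far from both ends obeys an asymptotic law whose amplitudes we obtain exactly, at any width and temperature of ordinary capillary coexistence. The repulsion from the opening is set by the contrast between the solid and the reservoir gas, not by the Hamaker constant for wetting. Hence the covariance between evaporation and complete wetting found by Malijevsk\'y and Parry is asymptotically exact for short-ranged fluid-fluid forces but fails for long-ranged ones, and we give the law that replaces it. For the local functional and a broad class of walls we prove that evaporation is continuous at every such temperature, contrary to the predicted change of order where the Hamaker constant changes sign. When the two attractions have the same shape we also find a necessary and sufficient condition for continuous condensation, and an exact equation for the capillary wetting temperature, which lies strictly below the planar one.
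\end{abstract}

\maketitle

\section{Introduction}

The phase behaviour of a fluid next to solid walls can be very different from that in bulk. A single wall may be wetted by a thick liquid film \cite{dietrich}, and a gas between two walls a distance $L$ apart condenses at a chemical potential $\mcc(L)$ shifted from the saturation value $\msat$ \cite{emt}. For wide slits the shift is given by the Kelvin equation
\begin{equation}
\msat-\mcc\approx\frac{2\gamma\cos\theta}{L\Delta\rho}\,,\label{kelvin}
\end{equation}
where $\gamma$ is the surface tension, $\theta$ the contact angle and $\Delta\rho=\rho_l-\rho_g$ the difference between the saturated densities. In an unbounded slit this transition is first-order. If the slit is closed at one end to form a groove of depth $D$, liquid can instead advance from the cap behind a meniscus, and the transition may be continuous \cite{darbellay,tasin,prwe,mal12}.

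Let $\ell_C$ be the height of the meniscus above the cap, $\ell_E$ its depth below the opening, and $\dmu=\mu-\mcc$. For completely wet walls and dispersion forces, Parry {\it et al.}\ \cite{prwe} used an interfacial Hamiltonian to predict $\ell_C\propto|\dmu|^{-1/4}$ for condensation ($\dmu\to0^-$) and $\ell_E\propto\dmu^{-1/3}$ for evaporation ($\dmu\to0^+$). Condensation becomes first-order below a capillary wetting temperature $T^*(L)$, which macroscopic arguments identify with the planar wetting temperature $T_w$ \cite{rascon,yatsyshin}.

Malijevsk\'y and Parry \cite{MP} confirmed this picture by numerical DFT for short-ranged fluid-fluid forces, and found evaporation to be continuous below $T_w$ as well. From a sharp-kink, or slab, model they obtained the amplitudes of both power laws, and a covariance relation with the thickness $\ell_\pi$ of a complete wetting film on a planar wall,
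\begin{equation}
\ell_E(\mu-\mcc)=\ell_\pi(\msat-\mu)\,.\label{cov}
\end{equation}
They argued that Eq.~(\ref{cov}) survives when the fluid-fluid forces are also long-ranged. With some caution, they went on to predict that evaporation then turns first-order where the Hamaker constant changes sign. Later work has treated a cap of a different material \cite{pmr}, the slab model at finite depth \cite{mal18}, and the shift of first-order condensation with depth \cite{mp18}. To our knowledge, all the analytical results rest on sharp-kink or macroscopic descriptions.

In this paper we work with the density functional itself and ask three questions. Are the slab model amplitudes exact in narrow grooves, where the density is far from piecewise constant? What do long-ranged fluid-fluid forces do to the covariance and to the order of evaporation? What precisely decides the order of condensation? We find that the amplitudes are exact for short-ranged fluid-fluid forces, but that both predictions for long-ranged ones need to be revised. For a natural class of walls we answer the third question completely. As in Refs.~\cite{MP,pmr}, we regard the two ends as perturbations of an infinite slit. The new step is to construct trial profiles by displacing the true profile, or a part of it, so that the shape of the meniscus never has to be known.

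Section II defines the model and states two lemmas on the structure of equilibrium profiles. In Section III we derive the position of the meniscus (III\,A), the order of evaporation (III\,B) and of condensation (III\,C), and the corrected covariance law (III\,D). We close with a discussion of what remains open. The Appendices prove the lemmas and verify our hypotheses in an example.

\section{Density Functional Theory}

We take the density to be independent of the coordinate $y$ along the groove and write $\rr=(x,z)$. The groove is $G=I\times(0,D)$ with $I=(0,L)$, the reservoir is the half-plane $z>D$, and the rest of the plane, $\Sigma$, is solid. Fluid particles attract each other with a potential $-w(r)$ and are attracted by unit volume of solid with a potential $-w_s(r)$. Both $w$ and $w_s$ are bounded and non-negative, with
\begin{equation}
r^6w(r)\to c\ge0\,,\qquad r^6w_s(r)\to c_s>0
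\end{equation}
as $r\to\infty$. Integration over $y$ gives kernels $k$ and $k_s$, which decay as $3\pi c/8r^5$ and $3\pi c_s/8r^5$. We also need
\begin{equation}
K(x)=\int k\,\dd z=2\pi\int_{|x|}^\infty rw(r)\,\dd r\,,\quad a=\int K\,\dd x\,.\label{K}
\end{equation}
At a large distance $\ell$, a half-plane of fluid of density $\rho$, and a vertical half-strip holding $N$ particles per unit area of side wall, produce the respective attractions
\begin{equation}
\frac{\pi c\rho/6+o(1)}{\ell^3}\,,\qquad\frac{3\pi cN/32+o(1)}{\ell^4}\,.\label{fields}
\end{equation}
The same formulas hold for solid, with $c_s$ in place of $c\rho$ and $c_sL$ in place of $cN$.

The grand potential per unit length is \cite{evans79}
\begin{equation}
\Omega[\rho]=F[\rho]-\frac12\int\rho\,(k*\rho)+\int(V-\mu)\rho\,,
\end{equation}
where $*$ denotes convolution, $V=-k_s*\one_\Sigma$, and $\rho=0$ in the solid. For the hard-sphere free energy
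\begin{equation}
F[\rho]=\int f(\rho)+\int\Phi(\{n_\alpha\})
\end{equation}
we consider two choices. In {\it fundamental measure theory} (FMT) \cite{ros}, $f$ is the ideal gas term and the $n_\alpha$ are convolutions of $\rho$ with weights of finite range. In the {\it local functional} \cite{sullivan}, $\Phi=0$ and $f$ is smooth on $(0,\rho_{\max})$, with $f''$ bounded below by a positive constant and $f'\to\mp\infty$ at the two ends. We work below the bulk critical temperature, where the bulk chemical potential $\mu_b(\rho)=f'(\rho)-a\rho$ of the local functional is taken to have a single van der Waals loop.

Let $\rho_b$ be the bulk gas density at $\mu<\msat$. An equilibrium profile minimises $\Omega$ when $\rho$ is free in $G$ and in a bounded open part $B$ of the reservoir, and equals $\rho_b$ in the rest of the reservoir. All our estimates are uniform in $B$, which may be as large as one likes. For the local functional a minimiser exists, because $f$ is convex and convolution with $k$ is compact on bounded regions. In the free region it satisfies
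\begin{equation}
f'(\rho)=\mu-V+k*\rho\,.\label{el}
\end{equation}
Equilibrium profiles are therefore uniformly equicontinuous there and take values in a fixed compact part of $(0,\rho_{\max})$. For FMT we assume that $\rho$ and the $n_\alpha$ stay in a fixed compact set on which $f$ and $\Phi$ are smooth.

Our reference system is the infinite slit $S=I\times\mathbb R$, with wall potential $V_0(x)$ and grand potential $E[\rho]$. Let $\omega[\varphi]$ be the value of $E$ per unit height for a profile $\varphi(x)$. Throughout we assume ordinary capillary coexistence:

\medskip
\noindent(H) {\it At $\mu=\mcc<\msat$ the functional $\omega$ has exactly two minimisers, $\varphi_g(x)<\varphi_l(x)$ on $[0,L]$. The second variation of $E$ about each is bounded below by a positive constant on $L^2(S)$.}
\medskip

\noindent For the local functional the second condition is equivalent to positivity of ${\cal L}=f''(\varphi)-K$ on $L^2(I)$, by the Cauchy--Schwarz inequality in $z$. Both phases continue smoothly to nearby $\mu$. Writing $N_{g,l}=\int\varphi_{g,l}\,\dd x$, $\Delta N=N_l-N_g$ and $\omega_{g,l}=\omega[\varphi_{g,l}]$, we have
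\begin{equation}
\omega_l-\omega_g=-\Delta N\,\dmu+O(\dmu^2)\,.\label{clap}
\end{equation}

We consider sequences of equilibrium profiles with $D\to\infty$ and $\dmu\to0$ at fixed $L$. The temperature may be fixed, or may converge to a value at which (H) holds. The letters $C$ and $\kappa$ denote positive constants that are uniform along the sequence, and $\langle z\rangle=1+|z|$.

Fix a small $\epsilon>0$. A height $z$ is {\it gas-like} if $\max_x|\rho(x,z)-\varphi_g(x)|<\epsilon$, {\it liquid-like} if the same holds for $\varphi_l$, and {\it exceptional} otherwise. We call a sequence {\it regular} if it has two properties. First, $\rho\to\rho_b$ uniformly as $z-D\to\infty$. Second, $(0,D)$ splits into a fixed number of {\it segments}, of diverging length, each wholly gas-like or wholly liquid-like, which are separated from each other and from the two ends by {\it cores} of bounded length. A core between unlike segments is a meniscus.

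\begin{lemma}
For either functional, let $Z$ be a segment of the phase $\varphi$ and let $d(z)$ be the distance to the nearer end of $Z$. Then $\int_{I\times Z}\langle d\rangle^{9/2}(\rho-\varphi)^2\le C$. Hence, on the part of $Z$ where $d\ge s$,
\begin{equation}
\|\rho-\varphi\|_{2}\le C\langle s\rangle^{-9/4},\quad\|\rho-\varphi\|_{1}\le C\langle s\rangle^{-7/4}.\label{tails}
\end{equation}
\end{lemma}

\begin{lemma}
For the local functional, every sequence has a regular subsequence in which neighbouring segments are unlike. A phase that minimises $\omega$ occupies at most one segment, and a metastable phase occupies a total length of at most $C/|\dmu|$.
\end{lemma}

The proofs are in Appendices A and B. By Lemma 2, asymptotic statements for the local functional need only be proved for such regular sequences. By Lemma 1, the lengths of the segments determine the adsorption up to a bounded error.

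\section{Results}

All our trial profiles have the same form. Let $\psi$ be any profile on $S$ that equals $\varphi_l$ below some height and $\varphi_g$ above another, and put $v(x,z)=\psi(x,z-t)-\psi(x,z)$. Then $\int v=t\Delta N$. Also $E[\psi+v]-E[\psi]=t(\omega_l-\omega_g)$, because the energy per unit height is simply translated and has the limits $\omega_l$ and $\omega_g$. If $v$ is supported where $\rho$ is free, expanding the quadratic term gives the identity
\begin{align}
\Omega[\rho+v]-\Omega[\rho]={}&t(\omega_l-\omega_g)+{\cal R}\nonumber\\
&+\int v\,[V-V_0-k*(\rho-\psi)]\,,\label{id}
\end{align}
where ${\cal R}=F[\rho+v]-F[\rho]-F[\psi+v]+F[\psi]$. The left side is non-negative in equilibrium. Note that
\begin{equation}
V-V_0=k_s*\one_Q-k_s*\one_{\rm cap}\,,
\end{equation}
where $Q=\{z>D,\ x\notin I\}$ is the solid removed to open the slit and ${\rm cap}=I\times(-\infty,0)$ is the solid added to close it.

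\subsection{Position of the Meniscus}

\begin{result}
For either functional, consider a regular sequence with one liquid segment of length $\ell_C$ beneath one gas segment of length $\ell_E$. Then
\begin{equation}
\dmu=\frac{A_E}{\ell_E^3}-\frac{A_C}{\ell_C^4}+o\left(\ell_E^{-3}+\ell_C^{-4}\right),\label{main}
\end{equation}
where, with $\rho_b$ and $N_l$ evaluated at $\mcc$,
\begin{equation}
A_E=\frac{\pi}{6}(c_s-c\rho_b)\,,\quad A_C=\frac{3\pi}{32}(c_sL-cN_l)\,.\label{amp}
\end{equation}
If further segments lie beneath the liquid one, Eq.~(\ref{main}) holds with $A_C/\ell_C^4$ replaced by $O(\ell_C^{-4})$.
\end{result}

To prove this, let $\ell$ be a height in the meniscus and $\lambda=\min(\ell_C,\ell_E)$. Take $\psi=\rho$ for $|z-\ell|<\lambda/2$, with $\psi=\varphi_l$ below this window and $\psi=\varphi_g$ above it, and let $t=\pm1$. By Eq.~(\ref{tails}), $\|v\|_1\le C$, and the part of this norm coming from $|z-\ell|>s$ is $O(s^{-7/4})$.

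Let $\xi$ be the restriction of $\rho-\psi$ to the two segments. It vanishes in the window and $\|\xi\|_1\le C$. In the zone $\lambda/4<|z-\ell|<3\lambda/4$, both $v$ and $\xi$ have $L^2$ norm $O(\lambda^{-9/4})$. The remainder ${\cal R}$ is a mixed second difference of a functional of finite range, so it arises only where the supports of $v$ and $\xi$ meet, at the edges of the window. Thus ${\cal R}=O(\lambda^{-9/2})$. In $\int v\,(k*\xi)$, pairs of points whose heights differ by more than $\lambda/8$ contribute $O(\lambda^{-5})$. All other pairs lie in the zone just described and contribute $O(\lambda^{-9/2})$.

What remains of the square bracket in Eq.~(\ref{id}) is the potential $U$ of the matter beyond the two segments. Below $z=0$, solid has replaced a half-strip of capillary liquid. Above $z=D$, gas of asymptotic density $\rho_b$ has replaced a half-plane of solid, apart from a strip whose effect is $O((D-z)^{-4})$. The two end cores contribute $O(z^{-5}+(D-z)^{-5})$. By Eq.~(\ref{fields}), uniformly on the support of $v$,
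\begin{equation}
U=\frac{A_E+o(1)}{(D-z)^3}-\frac{A_C+o(1)}{z^4}\,.\label{U}
\end{equation}
On this support $z/\ell_C$ and $(D-z)/\ell_E$ are bounded below. Since $v$ is concentrated near $z=\ell$ and $\int v=t\Delta N$, Eq.~(\ref{id}) becomes
\begin{equation*}
t\left[\omega_l-\omega_g+\Delta N\left(\frac{A_E}{\ell_E^3}-\frac{A_C}{\ell_C^4}\right)\right]\ge-o\left(\ell_E^{-3}+\ell_C^{-4}\right).
\end{equation*}
This holds for both signs of $t$, and Eq.~(\ref{clap}) then gives Eq.~(\ref{main}). If there are further segments, all the differences beneath the liquid one are still confined to the strip, so the last term of Eq.~(\ref{U}) is $O(\ell_C^{-4})$. This completes the proof.

Three remarks are in order.

i) Suppose that there is a single meniscus, that both amplitudes are positive and that $D^3|\dmu|\to\infty$. Then one term dominates Eq.~(\ref{main}), and
\begin{align}
\ell_E&\sim(A_E/\dmu)^{1/3}\,,&&\dmu\to0^+,\label{le}\\
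\ell_C&\sim(A_C/|\dmu|)^{1/4}\,,&&\dmu\to0^-,\label{lc}
\end{align}
where $\sim$ means that the ratio tends to one. Equation~(\ref{main}) also covers the crossover between these laws.

ii) The model of Ref.~\cite{MP} has $c=0$ and $c_s=12|\alpha_w|/\pi$, with $\alpha_w$ the wall strength defined there. Then $A_E=2|\alpha_w|$ and $A_C=9|\alpha_w|L/8$, and Eq.~(\ref{main}) is the slab model equation of Refs.~\cite{MP,mal18}. The slab calculation reaches it only after discarding factors such as $(L-2\ell_\pi)/(L-3\ell_\pi)$. We see that no such factors are present at any width, because $\Delta N$ cancels between the thermodynamic force and the dispersion force.

iii) If the fluid is excluded from a thin layer next to the solid, as in Ref.~\cite{MP}, then $I$ becomes the accessible interval and the proof is unchanged. The length $L$ in $A_C$ is still the distance between the solid faces.

\subsection{Evaporation above and below the Wetting Temperature}

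A repulsive tail does not by itself make evaporation continuous, since the meniscus might be bound to the opening at short distances. We now exclude this for the local functional. We assume that there is a constant $\rho_s>\rho_g$ such that
\begin{equation}
w_s\ge\rho_sw\,,\label{W1}
\end{equation}
and that either
\begin{equation}
\int(w_s-\rho_sw)\,\dd^3r<\msat-\mcc\quad{\rm or}\quad\rho_s\ge\rho_{\max}\,.\label{W2}
\end{equation}
We call these conditions (W). They include all {\it matched} walls, $w_s=\rho_sw$, which act like a frozen fluid of any density $\rho_s>\rho_g$. They also include sufficiently strong walls, and short-ranged matched walls to which a weak dispersion tail is added. We shall use the consequence
\begin{equation}
k_s-\rho k\ge(1-\rho/\rho_s)\,k_s\quad{\rm for}\ 0\le\rho\le\rho_s\,,\label{dom}
\end{equation}
which shows in particular that $A_E>0$.

\begin{result}
For the local functional under (H) and (W), the top segment is always gas. If $\dmu\to0^+$ and $D\dmu\to\infty$, its length obeys Eq.~(\ref{le}). Evaporation is thus continuous whatever the sign of the planar Hamaker constant.
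\end{result}

We first show that $\rho\le\rho_s$ in the reservoir. This is trivial if $\rho_s\ge\rho_{\max}$. Otherwise, let $\hat\rho$ equal $\rho$ in the fluid and $\rho_s$ in the solid. Equations~(\ref{el}) and (\ref{W2}) give
\begin{equation}
f'(\rho)<\msat+k*\hat\rho\label{sub}
\end{equation}
on the closure of $G\cup B$. If the maximum of $\rho$ is at least $\rho_s$, it therefore satisfies $\mu_b(\rho)<\msat$ and lies below $\rho_l$. This settles the case $\rho_s\ge\rho_l$, and shows that $\max\rho<\rho_l$ when $\rho_s<\rho_l$.

For the latter case we use the free liquid-gas interface. Alberti and Bellettini \cite{AB} proved the following for an even, non-negative, integrable kernel $K$ with finite first moment and a continuous potential $W$ with two equal wells: among profiles joining the wells, $\frac14\iint K(z-z')[m(z)-m(z')]^2+\int W(m)$ has a monotone minimiser. With $W'=\mu_b-\msat$ this is a solution of $f'(m)=\msat+K*m$. It is therefore continuous, and we take it to decrease from $\rho_l$ to $\rho_g$ with $m(0)=\rho_s$.

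We now slide this profile \cite{BN}. For $z_1\ge D$, the function $m(z-z_1)$ is at least $\rho_s$ in the solid and exceeds $\rho_b$ everywhere. For large $z_1$ it exceeds $\rho$ on the closure of $G\cup B$. If a first contact occurred as $z_1$ is lowered to $D$, Eq.~(\ref{sub}) would give $f'(\rho)<\msat+K*m=f'(m)$ at the point of contact, which is impossible. Hence $\rho\le m(z-D)\le\rho_s$ for $z>D$.

Next we note that $\varphi_g>\rho_b$. Suppose that $\min\varphi_g\le\rho_b$. At the minimum, the slit version of Eq.~(\ref{el}) and Eq.~(\ref{dom}) would give $\mu_b(\varphi_g)>\mu$, whereas $\mu_b\le\mu$ on $(0,\rho_b]$.

Suppose now that the top segment is liquid, with midpoint $z_0$. By regularity there is a fixed $R$ such that all heights from $z_0$ to $D-R$ are liquid-like, while for $z>D+R$ we have $\rho<(\rho_b+\rho_s)/2$ everywhere and $\rho<\varphi_g$ on $S$. Choose
\begin{equation}
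\psi=\max(\rho,\varphi_g)\ \ (z>z_0)\,,\quad\psi=\varphi_l\ \ (z\le z_0)\,,
\end{equation}
and move it {\it down} by a fixed distance $t>2R$. Put $u_+=\psi-\varphi_g$, and let $u_-=\psi-\rho$ for $z>z_0$, with $u_-=0$ below. Both are non-negative on $S$. The trial profile carries the excess $u_+$ into the groove and leaves the deficit $u_-$ where it is. It is admissible because $u_+$ vanishes in the reservoir outside $B$.

The function $u_-$ is supported above $D-R$, and $v=0$ wherever $u_->0$. Thus ${\cal R}$ receives contributions only from $z_0-t<z<z_0$, and these tend to zero by Lemma 1. The potential of the differences below $z_0$ also contributes $o(1)$, since it decays away from $z_0$ and the $L^1$ norm of $v$ is bounded and concentrated near the opening. Finally, $t(\omega_l-\omega_g)\to0$. Equation~(\ref{id}) reduces to
\begin{equation}
\Omega[\rho+v]-\Omega[\rho]=\int[u_+(x,z+t)-u_+(x,z)]\,P+o(1)\,,\label{top}
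\end{equation}
with
\begin{equation}
P=k_s*\one_Q-k*(\rho\one_Q)+k*u_-\,.
\end{equation}
Since $\rho\le\rho_s$ on $Q$, Eq.~(\ref{dom}) gives $P\ge0$. On the layer $D-R-1<z<D-R$ both $u_+$ and $P$ are bounded below, the latter by the contribution from the part of $Q$ above $D+R$. Also $P\le C\langle D-z\rangle^{-3}$ for $z<D$. The right side of Eq.~(\ref{top}) is therefore at most $Ct^{-2}-\kappa+o(1)$, with $C$ and $\kappa$ independent of $t$. For large $t$ this is negative, a contradiction. The top segment must be gas.

If $\dmu>0$ and $D\dmu\to\infty$, Lemma 2 shows that the next segment is liquid and has length $D-O(1/\dmu)$. Result 1 gives $\dmu=[A_E+o(1)]/\ell_E^3+O(D^{-4})$, which proves Eq.~(\ref{le}).

Appendix C exhibits matched walls that satisfy (H) and have a negative Hamaker constant, so the change of order anticipated in Ref.~\cite{MP} does not follow from that sign. For walls that violate (W) but have $A_E>0$, the last step above still gives an alternative: along a regular sequence, either the meniscus stays within a bounded distance of the opening or Eq.~(\ref{le}) holds.

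\subsection{Condensation and the Capillary Wetting Temperature}

\begin{result}
Consider the local functional under (H) and (W), with $\varphi_l$ evaluated at $\mcc$.

(a) If $\varphi_l<\rho_s$ on $[0,L]$, or if the wall is matched and $\varphi_l\equiv\rho_s$, there is exactly one meniscus, both $\ell_C$ and $\ell_E$ diverge, and Eq.~(\ref{main}) holds. Condensation is continuous, and obeys Eq.~(\ref{lc}) in the first case.

(b) If $A_C<0$, then $\int_G|\rho-\varphi_g|$ stays bounded for $\dmu\le0$. Condensation is first-order.

(c) For a matched wall, $\varphi_l-\rho_s$ is everywhere negative, identically zero or everywhere positive. Condensation is therefore continuous if and only if $\varphi_l\le\rho_s$.
\end{result}

For (a), suppose that the bottom segment is gas, with midpoint $z_0$, and that it begins below a fixed height $R$. Take $\psi=\min(\rho,\varphi_l)$ for $0<z<z_0$, with $\psi=\varphi_l$ below and $\psi=\varphi_g$ above, and move it {\it up} by $t>2R$. Now put $u_-=\varphi_l-\psi$, and let $u_+=\rho-\psi$ for $0<z<z_0$, with $u_+=0$ elsewhere. The argument leading to Eq.~(\ref{top}) gives
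\begin{equation}
\Omega[\rho+v]-\Omega[\rho]=\int[u_-(x,z-t)-u_-(x,z)]\,P'+o(1)\,,\label{bottom}
\end{equation}
where
\begin{equation}
P'=k_s*\one_{\rm cap}-k*(\varphi_l\one_{\rm cap})+k*u_+\le C\langle z\rangle^{-4}
\end{equation}
for $z>0$. If $\varphi_l<\rho_s$, then $A_C>0$, $P'\ge0$, and $P'$ is bounded below on $R<z<R+1$. The right side of Eq.~(\ref{bottom}) is at most $Ct^{-3}-\kappa+o(1)$, which is again a contradiction.

In the borderline case $\varphi_l\equiv\rho_s$ we only have $P'\ge-o(1)\langle z\rangle^{-4}$, so the trial profile raises $\Omega$ by at most $Ct^{-3}+o(1)$. However, it equals $\varphi_l$ on the layer $t-1<z<t$, where its functional derivative is
\begin{equation}
\frac{\delta\Omega}{\delta\rho}=(k*u_-)(x,z-t)-P'+o(1)\ge\kappa-Ct^{-4}-o(1)\,.
\end{equation}
Here we used that $k$ is bounded below on bounded sets, since $c>0$ for a matched wall. A small fixed reduction of the density in this layer lowers $\Omega$ by an amount independent of $t$, and the contradiction is restored.

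So the bottom segment is liquid and, by Result 2, the top one is gas. Lemma 2 allows no others, since four alternating segments would include two of the stable phase. This proves (a).

For (b), gas is stable when $\dmu\le0$, so the top segment is the only gas segment. A liquid segment beneath it would require $\dmu>0$, by Eq.~(\ref{main}) with $A_E>0>A_C$. There is thus a single gas segment, and Lemma 1 bounds $\int_G|\rho-\varphi_g|$. For $\dmu>0$ and $D\dmu\to\infty$, in contrast, the filled fraction of the groove tends to one.

For (c), note that $\varphi_l$ is symmetric about $L/2$ by (H). Put $j=\varphi_l(0)-\rho_s$. We differentiate the equation $f'(\varphi_l)=\mu+K*\hat\varphi_l$, in which $\hat\varphi_l$ is extended by $\rho_s$ outside $I$. The jumps at the two walls give
\begin{equation}
{\cal L}\varphi_l'=j\,[K(x)-K(L-x)]\,.\label{deriv}
\end{equation}
The function $\varphi_l'$ is odd about $L/2$. On such functions, restricted to $(0,L/2)$, the operator $K$ has the kernel $K(x-x')-K(L-x-x')$. This kernel and the bracket in Eq.~(\ref{deriv}) are non-negative, because $K$ is non-increasing in $|x|$ by Eq.~(\ref{K}).

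Suppose that $j\ge0$, and let $\chi\ge0$ be the negative part of $\varphi_l'$ on $(0,L/2)$. Multiplying Eq.~(\ref{deriv}) by $\chi$ and integrating gives $\int\chi\,{\cal L}\chi\le0$, so $\chi=0$ by (H). Hence $\varphi_l$ is non-decreasing from the wall to the centre. Likewise it is non-increasing if $j\le0$. In all cases $\varphi_l-\rho_s$ has the sign of $j$ throughout. Since $A_C=(3\pi c/32)\int(\rho_s-\varphi_l)\,\dd x$ for a matched wall, (a) and (b) exhaust the possibilities. This completes the proof.

For a matched wall, then, the order can change only at a temperature $T^*$ at which the capillary liquid is exactly uniform, with density $\rho_s$. Its equilibrium equation gives
\begin{equation}
\mcc(L,T^*)=\mu_b(\rho_s,T^*)\,.\label{tstar}
\end{equation}
This locates the capillary wetting transition using only the slit phase diagram and the bulk equation of state. It has two further consequences.

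i) The planar Hamaker constant is proportional to $\rho_s-\rho_l$ and changes sign at the wetting temperature $T_w$. Since $\mcc<\msat$, Eq.~(\ref{tstar}) requires $\rho_s<\rho_l(T^*)$, so $T^*$ lies strictly within the partial wetting regime. Condensation remains continuous over an interval below $T_w$, although $\theta>0$ there. For wide slits, expanding about $T_w$ and using Eq.~(\ref{kelvin}) gives the estimate
\begin{equation}
T_w-T^*\approx\frac{2\gamma}{L\Delta\rho}\,\frac{1}{\mu_b'(\rho_l)\,|\dd\rho_l/\dd T|}\,.
\end{equation}

ii) The borderline argument in (a) also applies to sequences with $T\to T^*$. The adsorption of the bound state at $\mcc$ therefore diverges as $T^*$ is approached from the first-order side. For matched walls, capillary wetting is continuous already at mean-field level, unlike in the model of Ref.~\cite{MP}.

\subsection{Covariance with Complete Wetting}

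On a completely wet planar wall the film thickness obeys \cite{dietrich,DN}
\begin{equation}
\ell_\pi\sim\left(\frac{A_\pi}{\msat-\mu}\right)^{1/3},\quad A_\pi=\frac{\pi}{6}(c_s-c\rho_l)\,.
\end{equation}
Compare this with Eq.~(\ref{le}) at the same distance $\delta$ from the respective transitions. As $\delta\to0$,
\begin{equation}
\frac{\ell_E(\delta)}{\ell_\pi(\delta)}\to\left(\frac{c_s-c\rho_b}{c_s-c\rho_l}\right)^{1/3}.\label{ratio}
\end{equation}
The covariance law (\ref{cov}) thus holds asymptotically if and only if $c=0$. For $c>0$ the ratio exceeds one, and it diverges where the Hamaker constant vanishes. The relation that replaces Eq.~(\ref{cov}) is
\begin{equation}
\lim_{\delta\to0}\ \delta\left[\ell_E(\delta)^3-\ell_\pi(\delta)^3\right]=\frac{\pi c}{6}\,(\rho_l-\rho_b)\,.\label{newcov}
\end{equation}
The wall strength $c_s$ has cancelled. The wall and the width enter only through the gas density at $\mcc$, which tends to $\rho_g$ for wide slits.

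The reason for the difference is geometrical. A planar liquid-gas interface is repelled because a half-space of solid has taken the place of a half-space of {\it liquid}. The meniscus is repelled because a half-space of {\it gas} has taken the place of a half-space of solid. The liquid in the groove fills only a strip, so it can enter only at the next order, as it does in $A_C$. The two contrasts coincide when $c=0$, but otherwise only the first changes sign at a critical wetting transition.

\section{Conclusion}

We have derived the position of the meniscus in a deep groove without parametrising the density profile. The resulting law, Eq.~(\ref{main}), shows that the slab model amplitudes are exact for short-ranged fluid-fluid forces and gives the correct amplitudes for long-ranged ones. In the latter case the covariance with complete wetting takes the form (\ref{newcov}), and the repulsion from the opening does not change sign with the Hamaker constant. For the local functional we have proved that evaporation is continuous for all walls satisfying (W). For matched walls we have determined the order of condensation completely.

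These statements differ in scope. For the local functional, the existence of a well-defined meniscus is proved from (H) and (W). For FMT, Result 1 assumes a regular profile, of the kind seen numerically \cite{MP,mal18}, and we have not proved Results 2 and 3. Their proofs use the ordering properties of a purely attractive kernel, which packing effects can spoil. We have not decided whether walls outside (W) can bind the meniscus to the opening, nor found the exponents at $T^*$, where $A_C=0$.

Finally, our treatment is mean-field. Wandering of the meniscus along the groove is expected to leave the evaporation exponent unchanged, to alter the condensation exponent only very close to $\mcc$, and to shift the capillary wetting transition \cite{prwe,MP}. An interfacial Hamiltonian for these effects should use the binding potential $\Delta N[A_E/2\ell_E^2+A_C/3\ell_C^3]$ implied by Eq.~(\ref{main}).

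\appendix

\section{Proof of Lemma 1}

We use a weighted norm in the manner of Combes and Thomas \cite{CT}. Let $u=\rho-\varphi$ on $I\times Z$ and $u=0$ elsewhere. The derivative $\delta\Omega/\delta\rho$ vanishes at $\rho$. It differs from $\delta E/\delta\rho$ at $\varphi+u$ only through matter beyond the ends of $Z$. Since $\varphi$ is stationary for $E$, on $I\times Z$ we have
\begin{equation}
{\cal A}u=h\,,\qquad|h|\le C\langle d\rangle^{-3}\,,
\end{equation}
where ${\cal A}$ is the second variation of $E$ averaged along the line from $\varphi$ to $\varphi+u$. It differs from the second variation at $\varphi$ by $O(\epsilon)$ in norm, so ${\cal A}\ge\kappa$ for small $\epsilon$.

Let $\eta=(R+d)^{9/4}$. Then
\begin{equation}
|\eta(z)/\eta(z')-1|\le(1+|z-z'|/R)^{9/4}-1\,.
\end{equation}
The nonlocal part of ${\cal A}$ is dominated by convolution with a finite measure of bounded support plus $k$, which decays as $|z|^{-5}$ in the strip. By Young's inequality and dominated convergence, $\|\eta{\cal A}\eta^{-1}-{\cal A}\|\le\kappa/2$ for a sufficiently large fixed $R$. Therefore
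\begin{equation}
\frac{\kappa}{2}\|\eta u\|_2^2\le\int\eta u\;\eta h\le\|\eta u\|_2\|\eta h\|_2\,.
\end{equation}
The last factor is bounded because $\langle d\rangle^{9/2-6}$ is integrable. This proves the lemma, with the $L^1$ bound following from the Cauchy--Schwarz inequality.

\section{Proof of Lemma 2}

{\it An upper bound.} Let $Z\subset(0,D)$ be any interval and $\varphi$ either phase. Put $u=(\rho-\varphi)\one_{I\times Z}$ and ${\cal E}=E[\varphi+u]-E[\varphi]$. Comparing $\rho$ with $\rho-u$ gives
\begin{equation}
{\cal E}\le C\int|u|\,\langle d\rangle^{-3}\le C\,,\label{upper}
\end{equation}
where $d$ is the distance to the nearer end of $Z$.

{\it A lower bound.} We rearrange in $z$, as is done for planar interfaces in Ref.~\cite{AB}. Write $u=u_+-u_-$, with positive and negative parts, and let $u_\pm^*(x,\cdot)$ be the decreasing rearrangements of $u_\pm(x,\cdot)$ on $(0,|Z|)$. Rearrangement preserves the local terms. For the nonlocal term we use $uu'\le u_+u_+'+u_-u_-'$ and the Hardy--Littlewood inequality \cite{LL},
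\begin{equation*}
\int u_\pm(x,z)u_\pm(x',z+s)\,\dd z\le\int u_\pm^*(x,z)u_\pm^*(x',z)\,\dd z\,.
\end{equation*}
Since $k\ge0$, we obtain
\begin{equation}
{\cal E}\ge\sum_\pm\int_0^{|Z|}\left\{\omega[\varphi\pm u_\pm^*(\cdot,z)]-\omega[\varphi]\right\}\dd z\,.\label{rearr}
\end{equation}

Rearrangement does not increase distances in the supremum norm. The slices $\varphi\pm u_\pm^*(\cdot,z)$ are thus equicontinuous in $x$, and lie in a fixed compact set of continuous profiles. Let $\omega_0=\min(\omega_g,\omega_l)$. By (H), for small $\epsilon$ and $\dmu$, a slice within $\epsilon/2$ of one of the phases has $\omega$ at least that of the phase. By compactness, any other slice has $\omega\ge\omega_0+\kappa$.

Let $X$ be the area of the part of $I\times Z$ on which $\rho$ differs by at least $\epsilon/2$ from both $\varphi_g$ and $\varphi_l$. Rearrangement preserves this area, so
\begin{equation}
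{\cal E}\ge\kappa X/L-2|Z|\,(\omega[\varphi]-\omega_0)\,.\label{lower}
\end{equation}

{\it Segments and cores.} Take $Z=(0,D)$ and $\varphi$ stable. Equations~(\ref{upper}) and (\ref{lower}) give $X\le C$. At an exceptional height, continuity in $x$ provides a point at which $\rho$ is at least $\epsilon$ from both phases. By equicontinuity, a neighbourhood of fixed area then contributes to $X$. The exceptional heights can therefore be covered by a bounded number of unit intervals. Along a subsequence, the distances between these intervals and the two ends either stay bounded or diverge. This defines the cores and segments, and each interior core contains an exceptional height.

A point at which $\rho$ is close to the metastable phase is moved by rearrangement to a slice that contributes at least $\min(\kappa,|\omega_l-\omega_g|)$ to the integrand in Eq.~(\ref{rearr}). With Eq.~(\ref{clap}), this bounds the length of that phase by $C/|\dmu|$.

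Now suppose that two segments belong to the same phase $\varphi$. Choose $Z$ with one end in each, at diverging distances from all cores. By Lemma 1, $u\to0$ in $L^2$ within any fixed distance of the ends of $Z$, so Eq.~(\ref{upper}) improves to ${\cal E}\le o(1)$. But $X$ is bounded below, since $Z$ contains a core. If $\varphi$ is stable this contradicts Eq.~(\ref{lower}). If $\varphi$ is metastable and the segments are neighbours, we let $|Z|$ grow so slowly that $|Z|\dmu\to0$ and reach the same contradiction.

{\it The reservoir.} Let $u=\rho-\rho_b$. Consider discs ${\cal D}_s$ of radius $s\le Y/2$ about a point at height $Y$ above the surface, and let $M(s)=\int_{{\cal D}_s}u^2$. Since $\mu<\msat$, the bulk grand potential density exceeds its minimum by at least $\kappa u^2$. Replacing $\rho$ by $\rho_b$ in ${\cal D}_s$, and using $\int g\,(k*g)\le a\int g^2$, we find
\begin{equation*}
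\kappa M(s)\le\int_{{\cal D}_s}\int_{{\cal D}_s^c}k(\rr-\rr')|u(\rr)u(\rr')|+\frac{Cs^2}{Y^3}\,,
\end{equation*}
where $\rr'$ runs over the reservoir. Average over radii between $s$ and $2s$, with $4s\le Y/2$. A given pair of points is separated by a fraction at most $|\rr-\rr'|/s$ of the circles, and points outside ${\cal D}_{4s}$ contribute $O(1/s)$. Hence
\begin{equation}
M(s)\le C\,[M(4s)+1]/s\,.
\end{equation}
Three iterations from $M(Y/2)\le CY^2$ give $M(Y/128)\le C/Y$. Equation~(\ref{el}) and the Cauchy--Schwarz inequality then give $|u|\le CY^{-1/2}$ at the centre. This completes the proof.

\section{An example with negative Hamaker constant}

Take $f=k_BT[\rho\ln\rho+(1-\rho)\ln(1-\rho)]$, for which $\msat=-a/2$, and a matched wall. Choose any $L$, and any $T$ such that $4k_BT$ is less than the largest eigenvalue of $K$ on $I$.

First let $\rho_s=1/2$ and $\mu=\msat$. In terms of $m=2\varphi-1$ the functional $\omega$ is even, and its stationary points satisfy
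\begin{equation}
m=\tanh(Km/4k_BT)\,.
\end{equation}
The solution $m=0$ is unstable. Since $K>0$, replacing $m$ by $|m|$ lowers $\omega$ unless $m$ has one sign, so a minimiser is strictly positive or strictly negative. The positive solution is unique. Indeed, if two such solutions had $\vartheta=\min(m_1/m_2)<1$, strict concavity would give $m_1\ge\tanh(\vartheta Km_2/4k_BT)>\vartheta m_2$ everywhere, which is absurd. Moreover
\begin{equation}
{\cal L}m=4k_BT\left[\frac{m}{1-m^2}-{\rm artanh}\,m\right]>0\,.
\end{equation}
Together with $\int g\,Kg\le\int(Km/m)\,g^2$, this shows that ${\cal L}$ is positive definite. There are thus exactly two minimisers, both nondegenerate.

Now increase $\rho_s$ slightly. By the implicit function theorem both minima persist, and by compactness they remain the only candidates for the global minimum. The increase lowers $\omega_l-\omega_g$ at first order, so coexistence moves to $\mcc<\msat$. Hence (H) and (W) hold, with $\rho_g<\rho_s<\rho_l$ and $\varphi_l>\rho_s$. The Hamaker constant is negative and condensation is first-order, yet evaporation is continuous and obeys Eq.~(\ref{le}).

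\end{document}
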